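\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\ker}{\operatorname{Ker}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Torsion and Euler products]{The torsion of the Novikov complex as a non-commutative Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generic gradient of a closed $1$-form on a closed manifold, we compute the torsion of the comparison map from the Morse complex to the Novikov complex in $K_1$ of the Novikov ring of the fundamental group.
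Up to sign, it is the Euler product over the prime closed orbits.
The non-commutative formulas of Pajitnov, Sch\"utz and Kitayama hold after applying a trace or passing to a separated quotient, and modulo the fundamental group.
We remove these reductions.
We also determine the Witt vector subgroup of $K_1$ of the Novikov ring of any finitely generated group and show that it is a direct factor.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a closed connected smooth manifold of positive dimension with fundamental group $\Pi$, $\omega$ is a closed $1$-form on $X$ with nondegenerate zeros, and $v$ is its gradient for some Riemannian metric.
We assume that $(\omega, v)$ is \textit{admissible}: the ascending and descending manifolds of the zeros are mutually transverse, and every closed orbit is nondegenerate.
There is no condition on orientability, on $\chi(X)$ or on the periods of $\omega$.
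We write $\Lambda$ for the Novikov completion of $\Z[\Pi]$ determined by $\omega$.

In \cite{HL1}, \cite{HL2} Hutchings and Lee expressed the abelian Reidemeister torsion of $X$ through the Novikov complex and the closed orbits of a circle-valued Morse function, and in \cite{Hu} Hutchings treated arbitrary closed $1$-forms.
In \cite{K} Kitayama extended the circle-valued formula to certain skew fields $\mathcal{K}_{\theta}((t^l))$ of Laurent series.
His zeta function is an infinite product, and to make it independent of the order of the factors and of base paths he identifies classes having representatives which agree to arbitrarily high order.
His formula holds in the resulting quotient of $\mathcal{K}_{\theta}((t^l))_{ab}^{\times}$, modulo the image of $\pm \Pi$.
He remarks that Euler structures are expected to remove the ambiguity coming from $\Pi$.

Over $\Lambda$ itself, following the work of Geoghegan and Nicas on suspension flows \cite{GN}, Pajitnov in \cite{P} and Sch\"utz in \cite{Sc1}, \cite{Sc2} studied the torsion of a chain equivalence between the simplicial complex and the Novikov complex.
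The strongest result we know of is \cite[Theorem 1.1]{Sc2}.
It says that, modulo $\pm \Pi$, the torsion lies in the subgroup $W \subset K_1(\Lambda)$ of Witt vectors, that is, of units $1 + (\text{terms of positive degree})$, and that its completed Dennis trace counts closed orbits.
This determines the torsion up to the kernel of the trace.
For rational classes, Pajitnov and Ranicki proved in \cite{PR} that $W$ is a direct factor, and Sheiham gave relations for $W$ in \cite{Sh}.
In \cite{DKNP} Dotto, Krause, Nikolaus and Patchkoria studied the separated version of such groups for general rings, and pointed out that algebraic $K_1$ differs from it by ignoring the topology.

Our purpose is to compute the torsion itself.
We first show that the Euler product
\[ \zeta(v) = \prod_{o \text{ prime}} \left( 1 - (-1)^{i_-(o)} g_o \right)^{(-1)^{i_+(o) + i_-(o) + 1}} \]
of \cite{K} is already well defined in the ordinary abelianization $(\Lambda^{\times})_{ab}$, and hence in $K_1(\Lambda)$.
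(See Section \ref{sec_3_2}.)
Lifts of the zeros of $v$ to the universal covering give a basis of the Novikov complex $C_*^{Nov}(v)$ and an Euler structure $e$.
Let $C_*(X, e)$ be the Morse complex over $\Z[\Pi]$ of a real-valued Morse function, based according to $e$.

\begin{thm}[Theorem \ref{thm_M}] \label{thm_1}
There is a chain homotopy equivalence $\psi \colon \Lambda \otimes C_*(X, e) \to C_*^{Nov}(v)$, given by intersection numbers, such that
\[ \tau(\psi) = \zeta(v) \in K_1(\Lambda) / \pm 1. \]
In particular, for every ring homomorphism $\rho \colon \Lambda \to R$ with $H_*^{\rho}(X; R) = 0$,
\[ \tau_{\rho}(X, e) = \rho_*(\zeta(v)) \, \tau_{\rho}^{Nov}(v) \in K_1(R) / \pm 1. \]
\end{thm}

For $R = \mathcal{K}_{\theta}((t^l))$ this is the main theorem of \cite{K} with no passage to a quotient and with the expected refinement by Euler structures.
In general $R$ may have any characteristic, and needs no topology.

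The main new point is that the logarithm, and so the trace, is injective on $W$ when $\Pi$ is finitely generated.
This fails for general groups (Example \ref{ex_inf}).
The proof is modelled on Serre's argument that a finitely generated pro-$p$ group has closed commutator subgroup (see \cite[Chapter 1]{DDMS}).
It also leads to the following description of $W$, which for such groups extends the splitting in \cite{PR} to irrational classes.

\begin{thm}[Theorem \ref{thm_W}] \label{thm_2}
Let $\Pi$ be a finitely generated group and $\Lambda$ the Novikov ring of a homomorphism $\deg \colon \Pi \to \R$.
Then $W$ is a direct factor of $K_1(\Lambda)$, and each element of $W$ is uniquely of the form $\prod_{\gamma} (1 - g_{\gamma})^{- n_{\gamma}}$.
Here $\gamma$ runs over the conjugacy classes of positive degree, $g_{\gamma} \in \gamma$, and the $n_{\gamma}$ are integers of which only finitely many are nonzero below any given degree.
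\end{thm}

We do not reprove the known formulas.
Our geometric inputs are Sch\"utz's theorem and the abelian invariance theorem of Hutchings, both of which we apply to a flow on $X \times S^1$.

Section \ref{sec_2} fixes conventions and states these two theorems.
In Section \ref{sec_3} we prove the injectivity of the logarithm, define $\zeta(v)$ and formulate the main theorem.
Its proof is completed in Section \ref{sec_4}, and Theorem \ref{thm_2} is proved in Section \ref{sec_5}.

\section{Preliminaries} \label{sec_2}
\subsection{Torsion}

Coefficient rings $R$ are assumed to have invariant basis number, and $K_1(R)$ is written multiplicatively.
We use left modules, as in \cite{Sc2}.
A finite acyclic complex $C_*$ of based free $R$-modules has a torsion $\tau(C_*) \in K_1(R) / \pm 1$; see \cite{M}.
As in \cite{Hu} and \cite{K}, we normalize it so that $R \xrightarrow{a} R$, placed in degrees $1$ and $0$, has torsion $a^{-1}$.

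For a chain homotopy equivalence $\psi \colon C_* \to D_*$ of finite based complexes we set $\tau(\psi) := \tau(\Cone \psi)^{-1}$.
This is multiplicative under composition and natural in $R$.
For an isomorphism it equals $\prod_i [\psi_i]^{(-1)^i}$, and for acyclic complexes
\begin{equation} \label{eq_tau}
\tau(C_*) = \tau(\psi) \tau(D_*).
\end{equation}

\subsection{Novikov rings and the logarithm}

Let $A = \bigoplus_{\lambda \in \R} A_{\lambda}$ be a graded ring.
Its completion $\widehat{A}$ consists of the formal sums $\sum a_{\lambda}$, $a_{\lambda} \in A_{\lambda}$, with finitely many nonzero terms below any given degree.
Graded abelian groups are completed in the same way.
A sequence tends to $0$ if its lowest degrees tend to $\infty$.
Let $\widehat{A}^+$ be the set of sums all of whose terms have positive degree.
Then $U := 1 + \widehat{A}^+$ is a subgroup of $\widehat{A}^{\times}$, and we denote its image in $K_1(\widehat{A})$ by $W$.
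By Gaussian elimination, every matrix in $1 + M_n(\widehat{A}^+)$ represents an element of $W$.

We write $[a, b] = ab - ba$ and $(a, b) = a b a^{-1} b^{-1}$.
Let $T$ be the quotient of $A$ by the additive subgroup $[A, A]$ generated by all $[a, b]$.
It is a graded abelian group.
For a square matrix over the completion of $A \otimes \R$, let $\tr$ denote the class of its trace in the completion of $T \otimes \R$.
Then $\tr(MM') = \tr(M'M)$.
Let $\delta$ be the derivation which multiplies terms of degree $\lambda$ by $\lambda$.
The map $M \mapsto \tr(M^{-1} \delta M)$ takes products of invertible matrices to sums, so
\[ L(M) := \sum_{\lambda > 0} \lambda^{-1} \tr(M^{-1} \delta M)_{\lambda} \]
defines a homomorphism on $K_1(\widehat{A})$.
It vanishes on homogeneous units.
Since $\tr \delta(a^j) = j \tr(a^{j-1} \delta a)$, we have
\begin{equation} \label{eq_log}
L(1 - a) = - \sum_{j=1}^{\infty} \frac{\tr(a^j)}{j} \qquad (a \in \widehat{A}^+).
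\end{equation}
Thus $L$ is continuous on $U$, where it is the logarithm of \cite{P} and \cite{Sc1}.

The \textit{Novikov ring} $\Lambda$ of a homomorphism $\deg \colon \Pi \to \R$ is the completion of $A = \Z[\Pi]$.
In this case $T$ is free abelian on the conjugacy classes $\{ g \}$.
Hence $L$ takes values in $\widehat{\R \Gamma}$, where $\Gamma$ is the set of conjugacy classes of positive degree.

\subsection{The Novikov complex and Euler structures}

For an admissible pair $(\omega, v)$ we set $\deg g := - \int_g \omega$.
We use the flow of $-v$, and write $\mathcal{D}(p)$ and $\mathcal{A}(p)$ for the descending and ascending manifolds of a zero $p$, so that $\dim \mathcal{D}(p) = \ind p$.
We orient each $\mathcal{D}(p)$, which coorients $\mathcal{A}(p)$, and choose lifts $\tilde{p}$ to the universal covering $\widetilde{X}$.
The \textit{Novikov complex} $C_*^{Nov}(v)$ is free over $\Lambda$ on these lifts, and its differential counts flow lines in $\widetilde{X}$ with signs.
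We follow the sign convention of \cite[Section 1.4]{Hu}.

To recognize gradients we use \cite[Lemma 2.3]{Sc1}: a vector field $v$ is a gradient of $\omega$ if it is one near the zeros of $\omega$ and $\omega(v) > 0$ elsewhere.

A closed orbit $o$ of $-v$ has a multiplicity $m(o)$, a free homotopy class $\{ o \} \in \Gamma$ and a linearized return map $P_o$.
It is \textit{prime} if $m(o) = 1$.
Nondegeneracy means $\det(1 - P_o) \neq 0$, and $\epsilon(o)$ denotes the sign of this determinant.
There are finitely many closed orbits below any given degree \cite[Section 1.3]{Hu}, so we have the \textit{eta function}
\[ \eta(v) := \sum_o \frac{\epsilon(o)}{m(o)} \{ o \} \in \widehat{\R \Gamma}. \]
Let $C_*(\widetilde{X})$ be the chain complex of a lifted smooth triangulation.

\begin{thm}[{Sch\"utz \cite[Theorem 1.1]{Sc2}}] \label{thm_S}
For every admissible pair there is a chain homotopy equivalence $\varphi \colon \Lambda \otimes C_*(\widetilde{X}) \to C_*^{Nov}(v)$ whose torsion in $K_1(\Lambda) / \pm \Pi$ is represented by an element $u \in U$ with $L(u) = \eta(v)$.
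\end{thm}

The theorem is stated in \cite{Sc2} for the Dennis trace.
The form above results from applying the homomorphism $l$ described in the introduction of that paper.

Next consider any vector field with nondegenerate zeros, together with lifts of the zeros.
Projecting paths from a fixed base point of $\widetilde{X}$ to the lifts, and weighting them by the signs of the zeros, we get a $1$-chain $c$ in $X$.
Let $v_0, v_1$ be two such fields, with chains $c_0, c_1$.
The zero set of a generic homotopy from $v_0$ to $v_1$ projects to a $1$-chain $c_{01}$ with boundary $\partial c_1 - \partial c_0$, well defined up to boundaries.
We say that the two fields with their lifts determine the same \textit{Euler structure} if $c_0 + c_{01} - c_1$ is null-homologous.
A field with at least one zero represents every Euler structure for suitable lifts.
For $\chi(X) = 0$ these are the smooth Euler structures of Turaev \cite{T}, in the form used in \cite{HL2} and \cite[Appendix B]{Hu}.
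For the use of a base point in general, compare \cite{BH}.

Let $\Lambda^{ab}$ be the Novikov ring of $H_1(X)$, and $Q$ its total ring of fractions.
The abelian zeta function $\zeta^{ab}(v) \in \Lambda^{ab}$ is the exponential of the series obtained from $\eta(v)$ by passing to homology classes.

\begin{thm}[{Hutchings \cite[Theorem A]{Hu}}] \label{thm_H}
Suppose that $\chi(X) = 0$ and that $Q \otimes C_*^{Nov}(v)$ is acyclic.
Then
\[ I(v) := \zeta^{ab}(v) \det \tau(Q \otimes C_*^{Nov}(v)) \in Q^{\times} / \pm 1 \]
depends only on the cohomology class of $\omega$ and on the Euler structure determined by the lifts.
\end{thm}

\section{The main theorem} \label{sec_3}
\subsection{The kernel of the logarithm}

We say that a graded ring $A$ is \textit{rationally generated} by homogeneous units $s_1, \dots, s_r$ if $A$ is the only subring which contains them and is closed under inverting those of its elements that are units of $A$.
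For instance, $\Z[\Pi]$ is rationally generated by any finite generating set of $\Pi$.

\begin{lem} \label{lem_add}
If $A$ is rationally generated by $s_1, \dots, s_r$, then every $b \in [A, A] \cap A_{\lambda}$ can be written as $\sum_{i=1}^r (s_i a_i s_i^{-1} - a_i)$ with $a_i \in A_{\lambda}$.
\end{lem}

\begin{proof}
Let $E := \sum_i [s_i, A]$ and $B := \{ x \in A ~;~ [x, A] \subset E \}$.
The identities
\[ [xy, a] = [x, ya] + [y, ax], \qquad [x^{-1}, a] = - [x, x^{-1} a x^{-1}] \]
show that $B$ is a subring closed under inverting units of $A$.
It contains each $s_i$, so $B = A$ and $[A, A] = E$.
Since $[s_i, a s_i^{-1}] = s_i a s_i^{-1} - a$, we get the required expression with some $a_i \in A$.
Conjugation by $s_i$ preserves degrees, so we may replace each $a_i$ by its component of degree $\lambda$.
\end{proof}

\begin{prop} \label{prop_K}
Suppose that $A$ is rationally generated by $s_1, \dots, s_r$ and that $T$ is torsion free.
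If $u \in U$ and $L(u) = 0$, then
\[ u = (s_1, u_1) (s_2, u_2) \cdots (s_r, u_r) \]
for some $u_1, \dots, u_r \in U$.
In particular, $L$ is injective on $W$.
\end{prop}

\begin{proof}
We may assume $u \neq 1$.
The degrees occurring in $u - 1$ are positive, and only finitely many lie below any bound.
Hence the additive semigroup they generate has the form $\{ \lambda_1 < \lambda_2 < \cdots \}$ with $\lambda_n \to \infty$.
Let $U_n$ be the group of all $1 + \sum_{j \geq n} b_j$ with $b_j \in A_{\lambda_j}$.
It is preserved by conjugation by each $s_i$.
For $x \in U_1$ and $a \in A_{\lambda_n}$ we have
\begin{equation} \label{eq_central}
x (1 + a)^{\pm 1} \equiv (1 + a)^{\pm 1} x \equiv x \pm a \quad \text{modulo degrees} > \lambda_n.
\end{equation}

We construct $u_{i, n} \in U_1$ such that $w_n := (s_1, u_{1, n}) \cdots (s_r, u_{r, n})$ satisfies $w_n^{-1} u \in U_n$.
Start with $u_{i, 1} = 1$.
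Given the $u_{i, n}$, let $b$ be the component of $w_n^{-1} u$ of degree $\lambda_n$.
Since $L$ kills commutators, $L(w_n^{-1} u) = 0$.
By \eqref{eq_log} the component of $L(w_n^{-1} u)$ of degree $\lambda_n$ is the class of $b$ in $T \otimes \R$.
As $T$ is torsion free, $b \in [A, A]$.
Take $a_i \in A_{\lambda_n}$ as in Lemma \ref{lem_add} and set
\[ u_{i, n+1} := u_{i, n} (1 + a_i). \]
By \eqref{eq_central}, modulo degrees $> \lambda_n$,
\[ w_{n+1} \equiv w_n + \sum_{i=1}^r (s_i a_i s_i^{-1} - a_i) = w_n + b \equiv u. \]
Hence $w_{n+1}^{-1} u \in U_{n+1}$, which completes the induction.

Since $\lambda_n \to \infty$, each sequence $u_{i, n}$ converges to some $u_i \in U_1$, and $w_n$ converges to $u$.
The number of commutators in $w_n$ is always $r$, so we can pass to the limit in its definition.
\end{proof}

\subsection{The zeta function and the torsion formula} \label{sec_3_2}

For a prime closed orbit $o$, let $i_+(o)$ and $i_-(o)$ count the real eigenvalues of $P_o$ in $(1, \infty)$ and in $(- \infty, -1)$, with multiplicity.

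\begin{defn}
Enumerate the prime closed orbits as $o_1, o_2, \dots$ and choose $g_n \in \Pi$ in the class $\{ o_n \}$.
We set
\[ \zeta(v) := \left[ \prod_n \left( 1 - (-1)^{i_-(o_n)} g_n \right)^{(-1)^{i_+(o_n) + i_-(o_n) + 1}} \right] \in (\Lambda^{\times})_{ab}, \]
and use the same symbol for the image in $K_1(\Lambda)$.
\end{defn}

The product is the one used in \cite{K}, and it converges in $U$.

\begin{lem} \label{lem_Z}
We have $L(\zeta(v)) = \eta(v)$, and every $u \in U$ with $L(u) = \eta(v)$ represents $\zeta(v)$ in $(\Lambda^{\times})_{ab}$.
In particular, $\zeta(v)$ is independent of the enumeration and of the $g_n$.
\end{lem}

\begin{proof}
The $j$-fold iterate of a prime orbit $o$ has sign $\epsilon(o^j) = (-1)^{i_+(o) + (j + 1) i_-(o)}$.
By \eqref{eq_log} the logarithm of the $n$th factor is therefore $\sum_j \epsilon(o_n^j) \{ g_n^j \} / j$.
Summing over $n$ gives the first assertion.
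Since $\Pi$ is finitely generated, the second follows by applying Proposition \ref{prop_K} to the quotient of $u$ and the product.
\end{proof}

Let $(\omega_0, v_0)$ and $(\omega_1, v_1)$ be admissible pairs with $[\omega_0] = [\omega_1]$.
We say that they are in \textit{general position} if every descending manifold $\mathcal{D}_0(p)$ of $v_0$ is transverse to every ascending manifold $\mathcal{A}_1(q)$ of $v_1$.
By Sard's theorem this can be arranged by moving the first pair, with its lifts, by an isotopy of $X$.
Doing so preserves its cohomology class, based Novikov complex, zeta function and Euler structure.
We define $\psi \colon C_*^{Nov}(v_0) \to C_*^{Nov}(v_1)$ by the intersection numbers
\[ \psi(\tilde{p}) := \sum_{\ind q = \ind p} \ \sum_{g \in \Pi} \left( \mathcal{D}_0(\tilde{p}) \cdot \mathcal{A}_1(g \tilde{q}) \right) g \tilde{q}. \]
This is the usual comparison map; see \cite{La} and \cite[Appendix A]{Sc3}.
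The following theorem is proved in Section \ref{sec_4}.

\begin{thm} \label{thm_C}
Let $(\omega_0, v_0)$ and $(\omega_1, v_1)$ be cohomologous admissible pairs in general position, with lifts determining the same Euler structure.
Then $\psi$ is a chain homotopy equivalence, and
\[ \tau(\psi) = \zeta(v_1) \zeta(v_0)^{-1} \in K_1(\Lambda) / \pm 1. \]
\end{thm}

By Lemma \ref{lem_Z}, it follows that $\tau(\psi)$ is trivial if and only if $\eta(v_0) = \eta(v_1)$.

Given an Euler structure $e$, choose a Morse function $F \colon X \to \R$, a gradient $w$ with $(dF, w)$ admissible, and lifts representing $e$.
Let $C_*(X, e)$ be the resulting based Morse complex over $\Z[\Pi]$.
Gradients of exact forms have no closed orbits.
So by Theorem \ref{thm_C} this complex depends only on $e$, up to chain homotopy equivalence with trivial torsion in $K_1(\Z[\Pi]) / \pm 1$.

\begin{defn}
Let $\rho \colon \Lambda \to R$ be a ring homomorphism such that $H_*^{\rho}(X; R) := H_*(R \otimes C_*(\widetilde{X}))$ vanishes.
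We define elements of $K_1(R) / \pm 1$ by
\[ \tau_{\rho}(X, e) := \tau(R \otimes C_*(X, e)), \qquad \tau_{\rho}^{Nov}(v) := \tau(R \otimes C_*^{Nov}(v)). \]
\end{defn}

Thus we carry out Turaev's refinement with handle decompositions in place of triangulations.
Modulo $\pm \rho(\Pi)$, the element $\tau_{\rho}(X, e)$ is the Reidemeister torsion $\tau_{\rho}(X) := \tau(R \otimes C_*(\widetilde{X}))$; see \cite[Section 9]{M}.

\begin{thm}[Main theorem] \label{thm_M}
Let $(\omega, v)$ be an admissible pair with lifts determining the Euler structure $e$.
Then the comparison map $\psi \colon \Lambda \otimes C_*(X, e) \to C_*^{Nov}(v)$ is a chain homotopy equivalence with
\[ \tau(\psi) = \zeta(v) \in K_1(\Lambda) / \pm 1. \]
For every ring homomorphism $\rho \colon \Lambda \to R$ with $H_*^{\rho}(X; R) = 0$,
\[ \tau_{\rho}(X, e) = \rho_*(\zeta(v)) \, \tau_{\rho}^{Nov}(v) \in K_1(R) / \pm 1. \]
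\end{thm}

\begin{proof}[Proof, assuming Theorem \ref{thm_C}]
We use a trick of Latour \cite{La}.
Take $(F, w)$ as above, in general position with $v$.
Choose $\omega'$ cohomologous to $\omega$ and vanishing near the critical points of $F$.
For large $K$, the field $w$ is a gradient of $\omega_0 := \omega' + K dF$.
The pair $(\omega_0, w)$ is admissible, its Novikov complex is $\Lambda \otimes C_*(X, e)$, and $\zeta(w) = 1$.
Theorem \ref{thm_C} gives the first formula, and \eqref{eq_tau} gives the second.
\end{proof}

\subsection{Skew fields and examples}

We recall the coefficients of \cite{K}.
Let $\omega = df$ for a map $f \colon X \to S^1$ which is not null-homotopic.
Suppose that $f_*$ factors as $\Pi \xrightarrow{\rho} G \xrightarrow{\alpha} \langle t \rangle$ with $G$ poly-torsion-free-abelian and $\alpha(G) = \langle t^l \rangle$, $l > 0$.
Inverting the nonzero elements of $\Z[\ker \alpha]$ in $\Z[G]$ gives a skew Laurent polynomial ring $A = \mathcal{K}_{\theta}[t^{\pm l}]$ over a skew field $\mathcal{K}$.
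Its completion is the skew field $\mathcal{K}_{\theta}((t^l))$, and $\rho$ extends to $\Lambda$.
By the Dieudonn\'e determinant, in the acyclic case Theorem \ref{thm_M} reads
\[ \tau_{\rho}(X, e) = \rho_*(\zeta(v)) \, \tau_{\rho}^{Nov}(v) \in \mathcal{K}_{\theta}((t^l))_{ab}^{\times} / \pm 1. \]
The main theorem of \cite{K} is the image of this identity modulo $\rho(\Pi)$ and modulo the relation $\sim$, where $x \sim y$ if for every $k$ the classes $x, y$ have representatives which agree up to degree $k$.

\begin{prop}
If $G$ is finitely generated, then $x \sim y$ implies $x = y$ in $\mathcal{K}_{\theta}((t^l))_{ab}^{\times}$.
\end{prop}

\begin{proof}
The ring $A$ is a $\Q$-algebra rationally generated by generators of $G$, so Proposition \ref{prop_K} applies.
Let $x_k, y_k$ be representatives which agree up to degree $k$.
The lowest degree is a homomorphism on $\mathcal{K}_{\theta}((t^l))^{\times}$, so it is the same for all $x_k$.
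Hence $x_k^{-1} y_k \to 1$, and $x_k^{-1} y_k \in U$ for large $k$.
The sequence $L(x_k^{-1} y_k) = L(y) - L(x)$ is constant and tends to $0$, so it vanishes.
Thus $x_k^{-1} y_k$ is a product of commutators for large $k$.
\end{proof}

The passage from $\Lambda$ to a skew field can lose the whole zeta function.

\begin{exmp}
Let $X$ be the mapping torus of a hyperbolic matrix $B \in SL_2(\Z)$, with the suspension flow.
Take $G = \Pi = \Z^2 \rtimes \Z$, which gives the higher-order torsion of \cite{K} in every order $n \geq 1$.
Here $\mathcal{K}$ is commutative and $\theta^j \neq id$ for $j > 0$.
Since $[a, c t^j] = (a - \theta^j(a)) c t^j$, the group $T$ for $\mathcal{K}_{\theta}[t^{\pm 1}]$ vanishes in positive degrees.
So $\rho_*(\zeta(v)) = 1$ by Proposition \ref{prop_K}.
On the other hand, each lift of the toral map $B^j$ to $\R^2$ has exactly one fixed point, so distinct closed orbits are not freely homotopic.
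Hence $\zeta(v) \in K_1(\Lambda)$ detects every closed orbit through $L(\zeta(v)) = \eta(v)$.
\end{exmp}

Finite generation cannot be omitted from Proposition \ref{prop_K}.

\begin{exmp} \label{ex_inf}
Let $\Phi$ be free on $x_1, y_1, x_2, y_2, \dots$, let $\Pi = \Phi \times \langle t \rangle$ and let $\Lambda = \Z[\Phi]((t))$.
For positive integers $m_n$ set
\[ u := \prod_{n=1}^{\infty} \prod_{i=1}^{m_n} (1 + x_i y_i t^n)(1 + y_i x_i t^n)^{-1}. \]
Then $L(u) = 0$, and replacing each $y_i x_i$ by its conjugate $x_i y_i$ turns $u$ into $1$.
We claim that $u$ is nontrivial in $K_1(\Lambda)$ if $m_n$ grows fast enough.

The trace of $M^{-1} \delta M$ also defines a homomorphism $K_1(\Lambda) \to \Lambda / [\Lambda, \Lambda]$, where no closure is taken.
So if $u$ is trivial, then $u^{-1} \delta u$ is a finite sum of commutators, and its coefficient $c_n$ of $t^n$ is a sum of $O(n)$ commutators in $\Z[\Phi]$.
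Map $\Z[\Phi]$ to the exterior algebra of $H_1(\Phi; \Q)$ by sending each free generator $x$ to $1 + x$, and take the component of degree $2$.
A commutator gives a decomposable bivector, so $c_n$ gives a bivector of rank $O(n)$.
But $c_n = n \sum_{i \leq m_n} [x_i, y_i] + c_n'$, where $c_n'$ depends only on $m_1, \dots, m_{n-1}$, and the first summand gives a bivector of rank $2 m_n$.
Choosing the $m_n$ inductively, we can make the rank for $c_n$ exceed $n^2$ for all $n$.
This proves the claim.
\end{exmp}

\section{Proof} \label{sec_4}

We prove Theorem \ref{thm_C} in two steps.
We first construct a flow on $X \times S^1$ whose Novikov complex contains $\psi$.
This is a closed version of the standard construction of continuation maps on $X \times [0, 1]$.
The circle factor provides acyclic coefficients for any $X$, and in the second step we use them to read off $\tau(\psi)$.

\subsection{A flow on $X \times S^1$}

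Let $Y := X \times \R / 2 \pi \Z$, with coordinate $y \in [- \pi, \pi]$ on the circle.
Then $\pi_1 Y = \Pi \times \langle z \rangle$, where $z$ acts on $\widetilde{X} \times \R$ by $y \mapsto y - 2 \pi$.
Write $\omega_1 = \omega_0 + dh$.
Choose smooth even functions $\beta, \kappa$ from the circle to $[0, 1]$ with the following properties:
\begin{itemize}
\item $\beta = 1$ near $0$ and $\pi$, and $\beta = 0$ for $\pi / 3 \leq |y| \leq 2 \pi / 3$;
\item $\kappa = 0$ for $|y| \leq \pi / 3$, and $\kappa = 1$ for $|y| \geq 2 \pi / 3$.
\end{itemize}
For $K > 0$ we set
\[ \Omega := \omega_0 + d(\kappa h + K \cos y), \qquad
V :=
\begin{cases}
\beta(y) v_0 - \sin y \, \partial_y & \text{if } |y| \leq \pi / 2, \\
\beta(y) v_1 - \sin y \, \partial_y & \text{if } |y| \geq \pi / 2.
\end{cases} \]
The zeros of $V$ are the points $(p, 0)$ and $(q, \pi)$, where $p$ is a zero of $v_0$ and $q$ is a zero of $v_1$.
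We lift them to $(\tilde{p}, 0)$ and $(\tilde{q}, \pi)$.
Let $\Lambda_Y \supset \Lambda$ be the Novikov ring of $\Omega$, in which $\deg z = 0$.

\begin{lem} \label{lem_Y}
For large $K$ the pair $(\Omega, V)$ is admissible.
The map $\psi$ is a well-defined chain map, and
\[ C_*^{Nov}(V) = \Cone \left( (1 - z) \psi \colon \Lambda_Y \otimes C_*^{Nov}(v_0) \to \Lambda_Y \otimes C_*^{Nov}(v_1) \right) \]
as based complexes.
Moreover, $\zeta(V)$ is the image of $\zeta(v_1) \zeta(v_0)^{-1}$.
\end{lem}

\begin{proof}
For $|y| \leq \pi / 3$ and for $|y| \geq 2 \pi / 3$ we have $\Omega(V) = \beta \omega_j(v_j) + K \sin^2 y$, with $j = 0$ and $j = 1$ respectively.
In between, $\Omega(V) = K \sin^2 y - \kappa' h \sin y$.
So for large $K$ we have $\Omega(V) > 0$ away from the zeros of $V$.
Near these zeros, $V$ is the gradient of $\Omega$ for the product of the given metric with $K dy^2$.
Thus $V$ is a gradient of $\Omega$.
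Its zeros are nondegenerate, with $\ind(p, 0) = \ind p + 1$ and $\ind(q, \pi) = \ind q$.

Along the flow of $-V$ we have $\dot{y} = \sin y$.
Hence the closed orbits are those of $-v_0$ in $X \times 0$ and those of $-v_1$ in $X \times \pi$.
The return map acquires one more eigenvalue, which lies in $(1, \infty)$ in the first case and in $(0, 1)$ in the second.
So all closed orbits are nondegenerate, the Euler factors of $v_0$ are inverted and those of $v_1$ are unchanged.
This gives $\zeta(V)$.

We have $\mathcal{A}(p, 0) = \mathcal{A}_0(p) \times 0$ and $\mathcal{D}(q, \pi) = \mathcal{D}_1(q) \times \pi$.
Over the arc $|y| \leq \pi / 2$ the manifold $\mathcal{D}(p, 0)$ is the product of $\mathcal{D}_0(p)$ with the arc.
Over the arc $|y| \geq \pi / 2$ the manifold $\mathcal{A}(q, \pi)$ is the product of $\mathcal{A}_1(q)$ with the arc.
Transversality along $X \times 0$ and $X \times \pi$ thus follows from that for $v_0$ and $v_1$.
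Every other flow line crosses exactly one of the hypersurfaces $y = \pm \pi / 2$, and does so once.
There transversality follows from general position.
Hence $(\Omega, V)$ is admissible.

The same description shows that the flow lines from $(\tilde{p}, 0)$ to $(g \tilde{q}, \pi)$ correspond to the points of $\mathcal{D}_0(\tilde{p}) \cap \mathcal{A}_1(g \tilde{q})$.
So do those ending at $(g \tilde{q}, - \pi) = z (g \tilde{q}, \pi)$, and no other value of $y$ can be reached.
Orient $\mathcal{D}(p, 0)$ by $\partial_y$ followed by the orientation of $\mathcal{D}_0(p)$.
The flow lines in the first family then carry the signs of the intersection points.
Those in the second carry the opposite signs, because $y \mapsto -y$ preserves $V$ and reverses this orientation.
Therefore
\[ \partial (\tilde{p}, 0) = - (\partial \tilde{p}, 0) + (1 - z)(\psi \tilde{p}, \pi), \qquad \partial (\tilde{q}, \pi) = (\partial \tilde{q}, \pi). \]
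Since $\partial$ is defined over $\Lambda_Y$, the map $\psi$ is defined over $\Lambda$.
The element $1 - z$ is homogeneous and is not a zero divisor in the group ring, so it is not one in $\Lambda_Y$.
Hence $\partial^2 = 0$ shows that $\psi$ is a chain map.
\end{proof}

\subsection{Computation of the torsion}

The next lemma holds for any closed connected manifold, and we shall apply it to $Y$.

\begin{lem} \label{lem_p1}
For every admissible pair, the map of Theorem \ref{thm_S} has torsion $\zeta(v)$ in $K_1(\Lambda) / \pm \Pi$.
If $H_*^{\rho}(X; R) = 0$, then $R \otimes C_*^{Nov}(v)$ is acyclic and
\[ \tau_{\rho}(X) = \rho_*(\zeta(v)) \, \tau_{\rho}^{Nov}(v) \in K_1(R) / \pm \rho(\Pi). \]
\end{lem}

\begin{proof}
By Lemma \ref{lem_Z} the element $u$ of Theorem \ref{thm_S} represents $\zeta(v)$.
The rest follows from \eqref{eq_tau}.
\end{proof}

\begin{lem} \label{lem_p2}
The map $\psi$ is a chain homotopy equivalence, and
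\[ \Delta := \tau(\psi)^{-1} \zeta(v_1) \zeta(v_0)^{-1} \in K_1(\Lambda) / \pm 1 \]
is represented by an element of $\Pi$.
\end{lem}

\begin{proof}
For $k = 2, 3$ let $Z_k$ be the companion matrix of $x^k - x + 1$.
This polynomial takes the value $1$ at $0$ and at $1$, so both $Z_k$ and $1 - Z_k$ lie in $GL_k(\Z)$.
Define a ring homomorphism
\[ \rho_k \colon \Lambda_Y \to R_k := M_k(\Lambda), \qquad \sum a_{g, j} \, g z^j \mapsto \sum a_{g, j} \, g Z_k^j. \]
We identify $K_1(R_k)$ with $K_1(\Lambda)$ by Morita equivalence.
The scalar embedding $\Lambda \to R_k$ then induces the $k$th power map, and the classes of $Z_k$ and $1 - Z_k$ are $\pm 1$.
In particular, $\pm \rho_k(\pi_1 Y)$ maps into $\pm \Pi$.

For a product cell structure, the chain complex of $\widetilde{Y}$ is the cone of $1 - z$ on $\Z[\pi_1 Y] \otimes C_*(\widetilde{X})$.
Over $R_k$ this becomes the cone of an isomorphism with torsion $[1 - Z_k]^{\chi(X)}$.
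So $H_*^{\rho_k}(Y; R_k) = 0$, and $\tau_{\rho_k}(Y)$ is trivial in $K_1(\Lambda) / \pm \Pi$.

By Lemmas \ref{lem_Y} and \ref{lem_p1}, the cone of $(1 - Z_k)(R_k \otimes \psi)$ is acyclic.
Hence so is $R_k \otimes \Cone \psi$.
Since $R_k$ is free over $\Lambda$, the complex $\Cone \psi$ is acyclic, and $\psi$ is a chain homotopy equivalence.
It follows that $\tau_{\rho_k}^{Nov}(V) = \tau(\psi)^{-k}$.
Also $(\rho_k)_*(\zeta(V)) = (\zeta(v_1) \zeta(v_0)^{-1})^k$ by Lemma \ref{lem_Y}.
Now Lemma \ref{lem_p1} gives $\Delta^k = 1$ in $K_1(\Lambda) / \pm \Pi$.
As this holds for $k = 2$ and $k = 3$, it holds for $k = 1$.
\end{proof}

Let $\det \colon K_1(\Lambda) \to (\Lambda^{ab})^{\times}$ be the determinant taken after abelianizing $\Pi$.
By Lemma \ref{lem_Z} and \eqref{eq_log} we have $\det \zeta(v) = \zeta^{ab}(v)$.

\begin{lem} \label{lem_p3}
We have $\det \Delta = \pm 1$.
\end{lem}

\begin{proof}
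Let $Q_Y$ be the total ring of fractions of the Novikov ring of $H_1(Y)$.
It contains $\Lambda^{ab}$, and $1 - z$ is invertible in it.
By Lemmas \ref{lem_Y} and \ref{lem_p2}, the complex $Q_Y \otimes C_*^{Nov}(V)$ is the cone of an equivalence, so it is acyclic and
\[ I(V) = \pm (1 - z)^{- \chi(X)} \det \Delta. \]

Let $(\Omega', V')$ be obtained by the same construction from two copies of $(\omega_0, v_0)$ with the same lifts.
These are in general position by admissibility.
Their comparison map is the identity, since a zero-dimensional intersection invariant under the flow consists of zeros of $v_0$.
Hence
\[ I(V') = \pm (1 - z)^{- \chi(X)}. \]

Take a generic homotopy $v_s$ from $v_0$ to $v_1$ and substitute $v_s$ for $v_1$ in the definition of $V$.
This gives a homotopy from $V'$ to $V$.
Its zero set is cut out transversely, and consists of the stationary points $(p, 0)$ and the zero set of $v_s$ placed in $X \times \pi$.
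The cycle comparing the Euler structures of $V'$ and $V$ is thus homologous to $(c_0 + c_{01} - c_1) \times \pi$, which is null-homologous by hypothesis.
Since $[\Omega'] = [\Omega]$ and $\chi(Y) = 0$, Theorem \ref{thm_H} gives $I(V) = I(V')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
By Lemma \ref{lem_p2}, $\Delta$ is represented by some $g \in \Pi$.
Its determinant is the class of $g$ in $H_1(X) \subset (\Lambda^{ab})^{\times}$, which is trivial by Lemma \ref{lem_p3}.
So $g$ is a product of commutators, and $\Delta = 1$ in $K_1(\Lambda) / \pm 1$.
\end{proof}

\section{The Witt vector subgroup} \label{sec_5}

In this section $\Pi$ is any finitely generated group with a homomorphism $\deg \colon \Pi \to \R$.
Let $\Psi^m$ be the continuous endomorphism of $\widehat{\R \Gamma}$ given by $\{ g \} \mapsto \{ g^m \}$, and let $\mu$ be the M\"obius function.
We define a homomorphism
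\[ N := \sum_{m=1}^{\infty} \frac{\mu(m)}{m} \Psi^m \circ L \colon K_1(\Lambda) \to \widehat{\R \Gamma}. \]
The terms of lowest degree in $N(x)$ and $L(x)$ agree, so $\ker N = \ker L$.
The map $N$ is continuous on $U$.
By \eqref{eq_log} and M\"obius inversion,
\begin{equation} \label{eq_N}
N((1 - g)^{-1}) = \{ g \} \qquad (\deg g > 0).
\end{equation}

\begin{thm} \label{thm_W}
The homomorphism $N$ takes values in $\widehat{\Z \Gamma}$.
It restricts to an isomorphism $W \to \widehat{\Z \Gamma}$, with inverse $\sum n_{\gamma} \gamma \mapsto \prod (1 - g_{\gamma})^{- n_{\gamma}}$ for any $g_{\gamma} \in \gamma$.
Consequently $K_1(\Lambda) = W \times \ker N$.
\end{thm}

The proof uses the following consequence of Higman's linearization.
Compare the decomposition in \cite{PR}.

\begin{lem} \label{lem_rat}
If $\deg(\Pi) = \Z$, then $L(K_1(\Lambda)) = L(W)$.
\end{lem}

\begin{proof}
Let $M \in GL_n(\Lambda)$.
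If $P$ is a sufficiently long truncation of $M$, then $M^{-1} P \in 1 + M_n(\Lambda^+)$, so it suffices to treat the matrix $P$ over $\Z[\Pi]$.
Take $t \in \Pi$ of degree $1$.
Since $L(t) = 0$, we may multiply by a power of $t$ and assume that $P$ has degrees in $[0, k]$.
If $k \geq 2$, write $P = P_1 + t P_2$, where $P_1$ has degrees in $[0, k - 1]$ and $P_2$ is homogeneous of degree $k - 1$.
Then $P$ has the same class in $K_1(\Lambda)$ as $\left( \begin{smallmatrix} P_1 & t \\ - P_2 & 1 \end{smallmatrix} \right)$.
By induction we may assume that $P = a_0 + a_1$, with $a_j$ homogeneous of degree $j$.

Write $P^{-1} = \sum b_j$ with $b_j$ of degree $j$, so that $b_j = 0$ for $j \ll 0$.
Both $a_0 b_j + a_1 b_{j-1}$ and $b_j a_0 + b_{j-1} a_1$ equal $1$ for $j = 0$ and $0$ otherwise.
For $i < 0 \leq j$ we get
\[ b_i a_1 b_j = - b_i a_0 b_{j+1} = b_{i-1} a_1 b_{j+1}, \]
and iterating shows that $b_i a_1 b_j = 0$.
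Hence for $j \geq 0$,
\[ b_0 a_1 b_j = - b_0 a_0 b_{j+1} = - (1 - b_{-1} a_1) b_{j+1} = - b_{j+1}. \]
The part of $P^{-1} \delta P = P^{-1} a_1$ of positive degree is therefore
\[ \sum_{j \geq 0} (- b_0 a_1)^j b_0 a_1 = (1 + b_0 a_1)^{-1} \delta (1 + b_0 a_1). \]
Thus $L(P) = L(1 + b_0 a_1) \in L(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_W}]
By Proposition \ref{prop_K}, $N$ is injective on $W$.
By \eqref{eq_N} and continuity it maps $\prod (1 - g_{\gamma})^{- n_{\gamma}}$ to $\sum n_{\gamma} \gamma$, so $N(W) \supset \widehat{\Z \Gamma}$.
Given $u \in U$, $u \neq 1$, define $U_n$ as in the proof of Proposition \ref{prop_K}.
If an element of $U_n$ has component $\sum c_g g$ in degree $\lambda_n$, then multiplying it by the finite product $\prod (1 - g)^{c_g}$ moves it into $U_{n+1}$.
So $u$ is a limit of finite products of elements $(1 - g)^{\pm 1}$ with $\deg g > 0$, and $N(u)$ has integer coefficients.
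Hence $N \colon W \to \widehat{\Z \Gamma}$ is an isomorphism.

It remains to show that for $M \in GL_n(\Lambda)$ and $\gamma \in \Gamma$, the coefficient of $\gamma$ in $N(M)$ is an integer.
If $\deg(\Pi)$ is infinite cyclic, this follows from Lemma \ref{lem_rat}, since $N$ is unchanged when $\deg$ is multiplied by a positive number.
We reduce to this case by rational approximation.

Choose truncations $P$ of $M$ and $S$ of $M^{-1}$ such that $M^{-1} P$, $SP$ and $PS$ lie in $1 + M_n(\Lambda^+)$.
It suffices to treat $P$.
Let $\mathcal{U} \subset \Hom(\Pi, \R)$ be the set of $\xi$ which are positive on $\gamma$ and on the finitely many group elements occurring in $1 - SP$ and $1 - PS$.
It is an open neighborhood of $\deg$.
For every $\xi \in \mathcal{U}$ the matrix $P$ is invertible over the Novikov ring of $\xi$.
Its inverse is the series $\sum_{j \geq 0} (1 - SP)^j S$, whose coefficients do not depend on $\xi$.

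Write $P = \sum P_g g$ and $P^{-1} = \sum P_h' h$ with integer matrices $P_g, P_h'$.
The coefficient of $\gamma$ in $N(P)$, computed with $\xi$ in place of $\deg$, is
\[ n(\xi) = \frac{1}{\xi(\gamma)} \sum_{(m, h, g)} \mu(m) \Tr(P_h' P_g) \, \xi(g), \]
where the sum is over the triples with $m \geq 1$, $P_h' \neq 0$, $P_g \neq 0$ and $(hg)^m \in \gamma$.
This set of triples does not depend on $\xi$.
It is finite, because there are finitely many $g$, we have $0 < \deg(hg) \leq \deg \gamma$, and $m = \deg \gamma / \deg(hg)$.
So $n$ is continuous on $\mathcal{U}$.
It takes integer values on the dense subset of those $\xi$ with infinite cyclic image, and therefore $n(\deg) \in \Z$.
\end{proof}

\begin{rem}
In \cite{Sc4} Sch\"utz proved that the Whitehead group of $\Pi$ maps onto the quotient of $K_1(\Lambda)$ by $\pm \Pi$ and $W$.
The image of $\pm \Pi$ lies in $\ker N$, and $\det$ identifies it with $\{ \pm 1 \} \times H_1(\Pi)$.
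So if $\Pi$ is finitely generated and its Whitehead group is trivial, Theorem \ref{thm_W} gives
\[ K_1(\Lambda) \cong \{ \pm 1 \} \times H_1(\Pi) \times \widehat{\Z \Gamma}. \]
\end{rem}

\end{document}
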